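\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bt}{\boldsymbol{\theta}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
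\DeclareMathOperator{\id}{id}

\title[Almost smooth functions and weighted best approximations]{Short proofs of pointwise equidistribution for almost smooth functions and of the weighted L\'evy--Khintchin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Yang and Zhang (2023): pointwise equidistribution with an error rate for almost smooth functions, and the L\'evy--Khintchin theorem for weighted best approximations. In the first, the error improves from $T^{-1/2}\log^{2+\epsilon}T$ to $T^{-1/2}\log^{3/2+\epsilon}T$. The second is obtained at every Birkhoff generic point.

The first proof shows that an almost smooth function itself has exponentially decaying correlations. The second counts the jumps of a step function attached to a lattice, and uses neither cross-sections nor mean value formulas.
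\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$ and put $N=m+n$. The group $G=SL_N(\R)$ acts on the space $\X_N=G/SL_N(\Z)$ of unimodular lattices in $\R^N$ and preserves a probability measure $\mu$. A \emph{weight vector} is a vector whose entries are positive and add up to $1$. Given weight vectors $\boldsymbol a\in\R^m$, $\boldsymbol b\in\R^n$ and a real $m\times n$ matrix $A\in M_{m,n}$, put
\[
g_t=\diag(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u(A)=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}.
\]
A lattice $\Lambda$ is \emph{generic} if $\frac1T\int_0^Tf(g_t\Lambda)\,dt\to\mu(f)$ for all $f\in C_c(\X_N)$.

For unequal weights the matrices $u(A)$ form only a part of the unstable horospherical subgroup of $g_t$, so Birkhoff's theorem does not show that $u(A)\Lambda$ is generic for almost every $A$. That was proved by Shi \cite{Shi}. Kleinbock, Shi and Weiss \cite{KSW} added the error term $o(T^{-1/2}\log^{3/2+\epsilon}T)$ for $f\in C_c^\infty(\X_N)$. Yang and Zhang \cite[Theorem 1.1]{YZ} then allowed \emph{almost smooth} functions, which are squeezed between smooth functions at a polynomial cost (Definition \ref{def:as}), with the exponent $2+\epsilon$ in place of $3/2+\epsilon$. Our first aim is to prove their theorem, without this loss.

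\begin{theorem}\label{thm:rate}
Suppose that $f:\X_N\to\R$ is almost smooth, $\Lambda\in\X_N$ and $\epsilon>0$. Then Lebesgue almost every $A\in M_{m,n}$ satisfies
\[
\frac1T\int_0^Tf(g_tu(A)\Lambda)\,dt=\mu(f)+o\big(T^{-1/2}\log^{3/2+\epsilon}T\big).
\]
\end{theorem}

\begin{remark}
In \cite{YZ} the accuracy of the smooth approximation is tied to the time $t$. The correlation bounds then grow polynomially with time, and a new ergodic theorem \cite[Theorem 3.4]{YZ} is needed to deal with the pairs of times at which they are useless. We choose one approximation for each \emph{pair} of times $s<t$, with accuracy exponential in $\min\{s,t-s\}$. This gives $f$ a correlation bound of the same form as for a smooth function, and the usual dyadic argument finishes the proof. Balancing a smoothing error against an exponential gain is a standard device; see for instance \cite[Corollary 2.4]{BG}. For equal weights and $\Lambda=\Z^N$, Aggarwal and Ghosh \cite{AG2} also used smoothing to carry the method of \cite{KSW} over to a class of discontinuous functions.
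\end{remark}

Our second subject is best approximation. A weight vector $\bw\in\R^d$ defines the quasi-norm
\[
\norm{\bx}_{\bw}=\max_{1\le i\le d}|x_i|^{1/w_i}.
\]
For $\bt\in\R^d$, let $(\bp_n,q_n)$ be its best approximations in this quasi-norm (Definition \ref{def:best}), and write
\[
r_n=\norm{q_n\bt-\bp_n}_{\bw},\qquad \beta_n=q_{n+1}r_n .
\]
The relevant flow is $g_t=\diag(e^{w_1t},\dots,e^{w_dt},e^{-t})$, and the relevant lattice is $\Lambda_{\bt}=u(-\bt)\Z^{d+1}$.

For $d=1$ the $q_n$ are continued fraction denominators, and their typical growth rate was found by Khintchin and L\'evy \cite{Kh,Le}. Cheung and Chevallier \cite{CC} treated higher dimensions with equal weights, by means of a cross-section for $g_t$. Cross-sections are also the basis of the work of Shapira and Weiss \cite{SW} and of Aggarwal and Ghosh \cite{AG1}. Using the cross-section of \cite{SW}, Yang and Zhang \cite[Theorem 1.3]{YZ} proved the following for almost every $\bt$.

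\begin{theorem}\label{thm:LK}
For each weight vector $\bw\in\R^d$ there are a number $L>0$ and a probability measure $\nu$ on $[0,1]$ with the following property. Whenever $\Lambda_{\bt}$ is generic, and in particular for Lebesgue almost every $\bt\in\R^d$, the sequence of best approximations is infinite and
\begin{enumerate}
\item $\frac1n\log q_n\to L$;
\item $\frac1n\log r_n\to-L$;
\item $\frac1n\sum_{k=1}^n\delta_{\beta_k}\to\nu$ in the weak-$*$ topology.
\end{enumerate}
\end{theorem}

The closest earlier argument to ours is that of Aggarwal and Ghosh \cite{AG2,AG3}, for equal weights. The idea of replacing the cross-section by a bounded function on $\X_{d+1}$, which counts the best approximations in a window, is theirs. Similar counts of ordinary approximations occur in \cite{APT} and \cite[Section 4]{KSW}. Aggarwal and Ghosh control the discontinuities of their function by a quantitative perturbation estimate and the formulas of Siegel and Rogers. This gives them error terms and central limit theorems, which we do not claim.

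Theorem \ref{thm:LK} needs much less. We attach to each lattice a step function $\psi_\Lambda$, modelled on the classical irrationality measure function. For $\Lambda_{\bt}$ it jumps at the $q_n$, and its value at the jump $q_{n+1}$ gives $\beta_n$, so no return time is involved. A sum over the jumps in $[1,2)$ is continuous at almost every lattice, simply because finitely many strict inequalities survive a small perturbation. This gives (1) and (3) together. Part (2), which in \cite[Section 5]{YZ} requires a further effective equidistribution and Borel--Cantelli argument, follows from (1) and (3) by monotonicity.

\subsection{Notations and conventions}
We write $\mu(f)=\int f\,d\mu$. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$, where $C$ may depend on the data fixed in the argument, but not on times or approximation parameters. Vectors are columns, although we print them as rows, and $\N=\{1,2,\dots\}$.

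\subsection{Overview of the paper}
Section \ref{sec:prelim} states the one deep result that we use, the equidistribution theorem for smooth functions on which \cite{YZ} is also based. Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}, and Theorem \ref{thm:LK} in Section \ref{sec:best}. The only other theorems quoted are Minkowski's convex body theorem and standard facts of measure theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and smoothing on $\X_N$}
Give $\X_N$ the metric induced by a right invariant Riemannian metric on $G$. An element $Y$ of the Lie algebra acts on functions on $G$ or $\X_N$ by $\cD_Yh(x)=\frac{d}{dt}h(\exp(tY)x)|_{t=0}$. A monomial $Z$ in a fixed basis of the Lie algebra acts by the corresponding composition $\cD_Z$. For $l\in\N$ and $h\in C_c^\infty(\X_N)$ let
\[
\cN_l(h)=\max\Big\{\norm h_\infty,\ \norm h_{\Lip},\ \Big(\sum_{\deg Z\le l}\norm{\cD_Zh}_{L^2(\mu)}^2\Big)^{1/2}\Big\}.
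\]

Rescaling a bump function in exponential coordinates gives, for $0<\rho\le1$, a smooth probability density $\eta_\rho$ on $G$, supported within distance $\rho$ of the identity, with $\norm{\cD_Z\eta_\rho}_{L^1}\ll_Z\rho^{-\deg Z}$. For $h\in C_c^\infty(\X_N)$ the convolution $\eta_\rho*h(x)=\int_G\eta_\rho(\gamma)h(\gamma^{-1}x)\,d\gamma$ lies in $C_c^\infty(\X_N)$, and
\begin{equation}\label{eq:smooth}
\norm{\eta_\rho*h-h}_\infty\le\rho\norm h_{\Lip},\qquad
\cN_l(\eta_\rho*h)\ll_l\rho^{-l}\norm h_\infty .
\end{equation}
The first bound holds because $\gamma^{-1}x$ is within distance $\rho$ of $x$. The second holds because $\cD_Z(\eta_\rho*h)=(\cD_Z\eta_\rho)*h$ and the first derivatives control the Lipschitz norm.

\subsection{Effective single and double equidistribution}
Fix $\Lambda\in\X_N$ and a probability density $\omega\in C_c^\infty(M_{m,n})$. Write $x_t=g_tu(A)\Lambda$, and let $\E$ denote integration against $\omega(A)\,dA$. The following form of \cite[Theorem 1.2]{KSW}, with explicit dependence on the test function, is due to Bj\"orklund and Gorodnik.

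\begin{theorem}[{\cite[Theorem 2.2]{BG}}]\label{thm:BG}
There are $k\in\N$ and $\delta>0$ such that for all $h\in C_c^\infty(\X_N)$ and $0<s<t$,
\begin{align*}
\E[h(x_t)]&=\mu(h)+O\big(e^{-\delta t}\cN_k(h)\big),\\
\E[h(x_s)h(x_t)]&=\mu(h)^2+O\big(e^{-\delta\min\{s,t-s\}}\cN_k(h)^2\big).
\end{align*}
The implied constants do not depend on $h$, $s$ or $t$.
\end{theorem}

For a bounded Borel function $h$ put
\[
C_h(s,t)=\E\big[(h(x_s)-\mu(h))(h(x_t)-\mu(h))\big].
\]
Expanding the product and using $|\mu(h)|\le\cN_k(h)$, we get
\begin{equation}\label{eq:cov}
C_h(s,t)\ll e^{-\delta\min\{s,t-s\}}\cN_k(h)^2\qquad(h\in C_c^\infty(\X_N),\ 0<s<t).
\end{equation}

\section{Pointwise equidistribution for almost smooth functions}\label{sec:rate}

\begin{definition}[{\cite[Definition 3.1]{YZ}}]\label{def:as}
A Borel\footnote{Measurability is implicit in \cite{YZ}. Nothing is lost by assuming that $f$ is Borel: it lies between the semicontinuous functions $\sup_Rf_R^-$ and $\inf_Rf_R^+$, which are almost smooth and have the same integral.} function $f:\X_N\to\R$ is \emph{almost smooth} if there are $M,l\in\N$, $R_0\ge1$ and functions $f_R^\pm\in C_c^\infty(\X_N)$ such that for all $R\ge R_0$,
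\[
f_R^-\le f\le f_R^+,\qquad\norm{f_R^\pm}_\infty\ll1,\qquad
\mu(f_R^+-f_R^-)\ll R^{-1},\qquad\cN_l(f_R^\pm)\ll R^M.
\]
\end{definition}

\begin{proposition}\label{prop:cov}
If $f$ is almost smooth, there is $\kappa>0$ such that
\[
C_f(s,t)\ll e^{-\kappa\min\{s,t-s\}}\qquad\text{for all }0<s<t.
\]
\end{proposition}

\begin{proof}
Let $D=\min\{s,t-s\}$, and let $R\ge R_0$ be a parameter. The order $l$ in Definition \ref{def:as} may be smaller than the order $k$ in Theorem \ref{thm:BG}, so we first smooth the approximants. Put
\[
\rho=R^{-M-1},\qquad h=\eta_\rho*f_R^-,\qquad\tilde h=\eta_\rho*(f_R^+-f_R^-).
\]
With $K=k(M+1)$, Definition \ref{def:as} and \eqref{eq:smooth} give
\[
|f-h|\le\tilde h+O(R^{-1}),\quad\mu(\tilde h)\ll R^{-1},\quad
\norm h_\infty\ll1,\quad\cN_k(h),\,\cN_k(\tilde h)\ll R^K.
\]
Apply the first estimate of Theorem \ref{thm:BG} to $\tilde h$. For $\tau\in\{s,t\}$ we obtain
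\[
\E\,|f(x_\tau)-h(x_\tau)|+|\mu(f)-\mu(h)|\ll R^{-1}+R^Ke^{-\delta D}.
\]
Since $f$ and $h$ are bounded uniformly in $R$, the same bound holds for $C_f(s,t)-C_h(s,t)$. Hence, by \eqref{eq:cov},
\[
C_f(s,t)\ll R^{-1}+R^{2K}e^{-\delta D}.
\]
Now take $\kappa=\delta/(2K+1)$ and $R=R_0e^{\kappa D}$.
\end{proof}

What remains is the classical dyadic argument (see \cite{GK,Sch} and \cite[Section 3]{KSW}), which we give in full.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For a bounded interval $I\subset[0,\infty)$ let $S(I)=\int_I(f(x_t)-\mu(f))\,dt$. By Proposition \ref{prop:cov},
\[
\E[S(I)^2]\ll\int_I\int_0^t\big(e^{-\kappa s}+e^{-\kappa(t-s)}\big)\,ds\,dt\ll|I|.
\]
For $j\in\N$ let
\[
V_j=\sum_{0\le i<j}\ \sum_{0\le p<2^{j-i}}S\big([2^ip,2^i(p+1)]\big)^2 .
\]
Then $\E[V_j]\ll j2^j$, so the series $\sum_jV_j/(j^{2+2\epsilon}2^j)$ has finite expectation. Its terms therefore tend to zero almost surely, that is, $V_j=o(j^{2+2\epsilon}2^j)$.

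If $2^{j-1}\le T<2^j$, the binary expansion of $\lfloor T\rfloor$ splits $[0,\lfloor T\rfloor]$ into at most $j$ of the intervals that occur in $V_j$. By Cauchy--Schwarz, almost surely
\[
|S([0,T])|\le(jV_j)^{1/2}+2\norm f_\infty=o\big(T^{1/2}\log^{3/2+\epsilon}T\big).
\]
This proves the assertion for almost every $A$ with $\omega(A)>0$, and $\omega$ can be chosen positive on any given ball.
\end{proof}

\section{Weighted best approximations}\label{sec:best}

From now on $N=d+1$ and $g_t=\diag(e^{w_1t},\dots,e^{w_dt},e^{-t})$.

\begin{definition}\label{def:best}
A pair $(\bp,q)\in\Z^d\times\N$ is a \emph{best approximation} of $\bt$ if $\norm{q\bt-\bp}_{\bw}\le\norm{q'\bt-\bp'}_{\bw}$ for all $(\bp',q')\in\Z^d\times\N$ with $q'\le q$, and the inequality is strict when $q'<q$. We list the denominators as $1=q_1<q_2<\cdots$ and choose a numerator $\bp_n$ for each.\footnote{The numerator is unique once $r_n<2^{-1/\min_iw_i}$, which holds for all large $n$ because $r_n\le1/q_{n+1}$, as shown below. So listing all pairs instead of all denominators only shifts the index, and does not affect Theorem \ref{thm:LK}.}
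\end{definition}

\subsection{The step function of a lattice}
For $\bv=(\bx,y)\in\R^d\times\R$ write $r(\bv)=\norm{\bx}_{\bw}$ and $q(\bv)=|y|$. For $\Lambda\in\X_{d+1}$ and $s>0$ put
\[
\psi_\Lambda(s)=\min\{r(\bv):\bv\in\Lambda\setminus\{0\},\ q(\bv)<s\}.
\]
The box $\{r<\rho,\ q<s\}$ has volume $2^{d+1}\rho s$. By Minkowski's theorem it contains a nonzero vector of $\Lambda$ whenever $\rho s>1$. As $\Lambda$ is discrete, the minimum exists and
\begin{equation}\label{eq:mink}
s\,\psi_\Lambda(s)\le1 .
\end{equation}
In particular, only finitely many vectors compete for the minimum when $s$ ranges over a compact subset of $(0,\infty)$. So $\psi_\Lambda$ is a nonincreasing, left continuous step function, and its set of jumps is
\[
J(\Lambda)=\{y>0:\text{ some }(\bx,y)\in\Lambda\text{ has }\norm{\bx}_{\bw}<\psi_\Lambda(y)\}.
\]
Since $g_t$ multiplies $r$ by $e^t$ and $q$ by $e^{-t}$,
\begin{equation}\label{eq:scale}
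\psi_{g_t\Lambda}(e^{-t}s)=e^t\psi_\Lambda(s).
\end{equation}
For $\varphi\in C([0,1])$ define
\[
F_\varphi(\Lambda)=\sum_{y\in J(\Lambda)\cap[1,2)}\varphi\big(y\,\psi_\Lambda(y)\big).
\]
This is a Borel function, because $F_\varphi(\gamma\Z^{d+1})$ is built by countable operations from the continuous functions $r(\gamma\bz)$ and $q(\gamma\bz)$, $\bz\in\Z^{d+1}$.

The lattice $\Lambda_{\bt}$ consists of the vectors $(\bp-q\bt,q)$ with $(\bp,q)\in\Z^{d+1}$. Its step function equals $1$ on $(0,1]$, and for $s>1$ it is the least value of $\norm{q\bt-\bp}_{\bw}$ with $1\le q<s$, which is less than $1$. Thus $J(\Lambda_{\bt})=\{q_1,q_2,\dots\}$ and $q_n\psi_{\Lambda_{\bt}}(q_n)=\beta_{n-1}$, where we set $\beta_0=1$. Now \eqref{eq:mink} gives $\beta_n\in[0,1]$, and \eqref{eq:scale} gives
\begin{equation}\label{eq:dict}
F_\varphi(g_t\Lambda_{\bt})=\sum_{n:\ e^t\le q_n<2e^t}\varphi(\beta_{n-1}).
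\end{equation}

\subsection{Three properties of $F_\varphi$}
Write $F_1$ and $F_{\id}$ for the cases $\varphi(x)=1$ and $\varphi(x)=x$. Part (i) below is the pigeonhole argument of Lagarias \cite{La}.

\begin{lemma}\label{lem:F}
Let $\varphi\in C([0,1])$. Then
\begin{itemize}
\item[(i)] $F_1\le2^d$, and so $|F_\varphi|\le2^d\norm\varphi_\infty$;
\item[(ii)] $F_\varphi$ is continuous at $\mu$-almost every lattice;
\item[(iii)] $\mu(F_1)\ge\mu(F_{\id})>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each jump $y\in[1,2)$ choose $(\bx,y)\in\Lambda$ with $\norm{\bx}_{\bw}<\psi_\Lambda(y)$. If there are more than $2^d$ jumps, then two of them, $y<y'$, have $\bx$ and $\bx'$ in the same closed orthant. Then $|x_i'-x_i|\le\max\{|x_i|,|x_i'|\}$ for all $i$. So the nonzero lattice vector $\bv=(\bx'-\bx,y'-y)$ satisfies
\[
q(\bv)<1\le y,\qquad r(\bv)\le\max\{\norm{\bx}_{\bw},\norm{\bx'}_{\bw}\}<\psi_\Lambda(y).
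\]
This contradicts the definition of $\psi_\Lambda(y)$.

(ii) We claim that for almost every $\Lambda$, all nonzero $\bv,\bv'\in\Lambda$ satisfy
\begin{equation}\label{eq:gp}
v_1\cdots v_{d+1}\ne0,\qquad q(\bv)\ne1,2,\qquad
|v_i|^{1/w_i}\ne|v'_j|^{1/w_j}\quad(1\le i<j\le d).
\end{equation}
It is enough to fix nonzero $\bz,\bz'\in\Z^{d+1}$ and to check this for $\bv=\gamma\bz$, $\bv'=\gamma\bz'$ and almost every $\gamma\in G$. The first two conditions fail only on proper algebraic subsets of $G$. For the third, consider the one-parameter subgroup that multiplies the $i$th coordinate by $e^s$ and the last by $e^{-s}$. Where $v_i\neq0$, equality holds at no more than one point of each of its orbits. The claim follows by Fubini's theorem.

Fix such a $\Lambda$. By \eqref{eq:gp}, applied also to $\bv\pm\bv'$, each of the equalities $q(\bv)=q(\bv')$ and $r(\bv)=r(\bv')$ forces $\bv'=\pm\bv$. Let $P$ be the finite set of nonzero vectors of $\Lambda$ with $r\le2$ and $q\le3$, taken modulo sign. If $\gamma$ is close to the identity, then $\gamma P$ contains all nonzero vectors of $\gamma\Lambda$ with $r\le1$ and $q\le2$. By \eqref{eq:mink},
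\[
\psi_{\gamma\Lambda}(s)=\min\{r(\gamma\bv):\bv\in P,\ q(\gamma\bv)<s\}\qquad(1\le s\le2).
\]
At the identity the numbers $1$, $2$, $q(\gamma\bv)$ $(\bv\in P)$ are distinct, and so are the numbers $r(\gamma\bv)$. Each of these two lists therefore keeps its order for $\gamma$ near the identity. The two orders determine which $\bv\in P$ produce a jump in $[1,2)$, and which $\bv'\in P$ attains the minimum at that jump. So near the identity $F_\varphi(\gamma\Lambda)$ is the sum of $\varphi(q(\gamma\bv)r(\gamma\bv'))$ over a fixed finite set of pairs $(\bv,\bv')$, and this is continuous in $\gamma$.

(iii) A jump of $\psi_\Lambda$ at $y\ge1$ has size at most $\psi_\Lambda(y)\le y\psi_\Lambda(y)\le1$. Adding up the jumps in $[1,2)$, we get
\[
F_1(\Lambda)\ge F_{\id}(\Lambda)\ge\psi_\Lambda(1)-\psi_\Lambda(2).
\]
By \eqref{eq:scale} and the invariance of $\mu$, the integral of $\psi_\Lambda(2)$ is half that of $\psi_\Lambda(1)$. Hence $\mu(F_{\id})\ge\frac12\int\psi_\Lambda(1)\,d\mu(\Lambda)$. This is positive, since $\psi_\Lambda(1)>0$ whenever \eqref{eq:gp} holds.
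\end{proof}

\subsection{Proof of Theorem \ref{thm:LK}}
Applying Theorem \ref{thm:rate} to a countable, uniformly dense subset of $C_c^\infty(\X_{d+1})$ shows that $\Lambda_{\bt}$ is generic for almost every $\bt$. Define
\[
L=\frac{\log2}{\mu(F_1)},\qquad\nu(\varphi)=\frac{\mu(F_\varphi)}{\mu(F_1)}\quad\text{for }\varphi\in C([0,1]).
\]
By Lemma \ref{lem:F}, $0<L<\infty$. The functional $\nu$ is linear and positive with $\nu(1)=1$, so it is a probability measure, and $\nu(\id)>0$.

Let $\Lambda_{\bt}$ be generic. The probability measures $\frac1T\int_0^T\delta_{g_t\Lambda_{\bt}}\,dt$ converge weakly to $\mu$, since $\mu$ is also a probability measure. Weak convergence extends to bounded Borel functions that are continuous $\mu$-almost everywhere \cite[Section 5]{Bi}. By Lemma \ref{lem:F}, therefore,
\[
\frac1T\int_0^TF_\varphi(g_t\Lambda_{\bt})\,dt\longrightarrow\mu(F_\varphi).
\]
The $n$th term in \eqref{eq:dict} is present for $t\in(\log q_n-\log2,\log q_n]$. This interval lies in $[0,T]$ if $2\le q_n\le e^T$, and it misses $[0,T]$ if $q_n\ge2e^T$. By Lemma \ref{lem:F}(i), at most $2^d+1$ indices remain. Consequently
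\begin{equation}\label{eq:count}
\frac1T\sum_{n:\ q_n\le e^T}\varphi(\beta_{n-1})\longrightarrow\frac{\mu(F_\varphi)}{\log2}=\frac{\nu(\varphi)}L .
\end{equation}
Take $\varphi=1$. Then \eqref{eq:count} shows that the sequence $(q_n)$ is infinite, and the choice $T=\log q_n$ gives (1). The same choice of $T$ with general $\varphi$ then gives (3).

For (2), the bound $r_n\le1/q_{n+1}$ and (1) give $\limsup\frac1n\log r_n\le-L$. In the other direction, fix $\epsilon>0$ and put $n'=\lceil(1+\epsilon)n\rceil$. Since $(q_k)$ increases and $(r_k)$ decreases, (3) gives
\[
q_{n'}\,r_n\ \ge\ \frac1{n'-n}\sum_{k=n}^{n'-1}q_{k+1}r_k\ \longrightarrow\ \nu(\id)>0 .
\]
By (1), $\liminf\frac1n\log r_n\ge-(1+\epsilon)L$. Letting $\epsilon\to0$ proves (2). \qed

\end{document}
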